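\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\inspol}{\mathcal{A}}
\newcommand{\der}{\partial}
\newcommand{\om}{\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Polygonal inclusions in a layered medium]{A short proof of Lipschitz stability for polygonal conductivity inclusions in a layered medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Dirichlet principle and Runge approximation, we give a short proof of a theorem of Beretta, Francini and Vessella \cite{BFV}: a polygonal inclusion in a layered planar conductor depends on the Dirichlet to Neumann map in a globally Lipschitz way. The proof needs no logarithmic stability estimate, Green function, three-spheres inequality or gradient estimate at the interfaces.
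\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the recovery of a polygonal inclusion in a known layered conductor from the Dirichlet to Neumann map. Beretta, Francini and Vessella \cite{BFV} proved that this problem is Lipschitz stable, extending the result of \cite{BF} for a homogeneous background. We give an elementary and self-contained proof of their theorem.

The proof in \cite{BFV} starts from the logarithmic estimate of \cite{CFR} for the planar Calder\'on problem. It then deforms one polygon into the other, differentiates the Dirichlet to Neumann map along the deformation as in \cite{BMPS}, and proves continuity of the derivative by Meyers' theorem. The longest step is a lower bound for the derivative. It uses gradient bounds at the interfaces, asymptotics of Green functions, and propagation of smallness across the layers \cite{CW}. The same scheme is followed for polyhedra in \cite{ABFV,A+}, and for an inclusion of unknown conductivity in \cite{D}. In a homogeneous background, Hanke \cite{Han} obtains Lipschitz stability from two pairs of Cauchy data by the compactness method of \cite{BV,Bo}. He relies on Seo's uniqueness theorem and on a separate study of the shape derivative of the potential at a polygon.

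We also argue by compactness. The closest model for our proof is the work of Harrach \cite{Har}, where energy inequalities and localized potentials \cite{G} give Lipschitz stability in a finite dimensional \emph{linear} space of conductivities. Moving polygons present an obstacle to that method. If two polygons are at distance $\delta$, their conductivities differ by a quantity of order one on a set of area $O(\delta)$, and an $L^2$ approximation of gradients does not control the energy on that set to order $\delta$. A change of variables taking one polygon onto the other makes the difference $O(\delta)$ in $L^\infty$. But the difference then has no sign, and its support surrounds the inclusion, so Runge approximation is not available there.

Our idea is to move one polygon onto the other \emph{everywhere except along two short gaps in one side}. In the gaps the two conductivities are ordered, so the Dirichlet principle lets us discard their contribution. The gaps also cut the support of the movement into two pieces that enclose nothing. By Runge approximation we may then take the potential to be linear on one piece and zero on the other, and one integration by parts ends the proof. The behaviour of solutions at the corners plays no role. As in \cite{Han,Har}, the constant comes from compactness and is not computed, whereas it could in principle be traced through the proof in \cite{BFV}.

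Section 2 lists the assumptions and states the theorem. Section 3 proves the Runge property and uniqueness, and reduces the theorem to the study of two sequences of polygons with a common limit. Section 4 constructs the movement, and Section 5 compares the energies and completes the proof.

\section{Assumptions and main result}

The setting is that of \cite{BFV}. All functions are real valued. Let $\om=(-L,L)^2$ and let $-L=\omega_0<\dots<\omega_m=L$. The layers are $\om_i=(-L,L)\times(\omega_{i-1},\omega_i)$, $1\le i\le m$, and the interfaces are $\Sigma_i=[-L,L]\times\{\omega_i\}$, $1\le i<m$. Given a closed polygon $\PP\subset\om$, we define for $x=(x_1,x_2)\in\om$
\[
\gamma_\PP(x)=\begin{cases}k&\text{if }x\in\PP,\\
\gamma_i&\text{if }x\notin\PP\text{ and }\omega_{i-1}<x_2\le\omega_i.\end{cases}
\]
We call the list of numbers $(\omega_i,\gamma_i,k)$ the \emph{medium}, and we require that
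\begin{equation}\label{medium}
\omega_i-\omega_{i-1}\ge d_0,\qquad |k-\gamma_i|\ge c_0,\qquad \lambda^{-1}\le k,\gamma_i\le\lambda\qquad(1\le i\le m).
\end{equation}

The class $\inspol$ consists of the closed simple polygons $\PP\subset\om$, convex or not, with the following properties. There are at most $N_0$ sides, all longer than $d_0$. The boundary is Lipschitz with constants $r_0,K_0$: each of its points is the origin of Cartesian coordinates in which $\der\PP\cap([-r_0,r_0]\times[-K_0r_0,K_0r_0])$ is the graph of a $K_0$-Lipschitz function on $[-r_0,r_0]$. Finally, all angles $\beta$, vertices $P_j$ and interfaces $\Sigma_i$ satisfy
\begin{equation}\label{geom}
\begin{gathered}
\beta_0\le\beta\le2\pi-\beta_0,\qquad|\beta-\pi|\ge\beta_0,\\
\dist(\PP,\der\om)\ge d_0,\qquad\dist(P_j,\Sigma_i)\ge d_0/2.
\end{gathered}
\end{equation}
The \emph{a priori data} are the positive numbers $N_0,d_0,r_0,K_0,L,\beta_0,c_0,m,\lambda$.

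By a \emph{solution for} $\gamma$ we mean a weak solution $u\in H^1(\om)$ of $\dive(\gamma\nabla u)=0$ in $\om$. The Dirichlet to Neumann map $\Lambda_\PP:H^{1/2}(\der\om)\to H^{-1/2}(\der\om)$ sends $f$ to the conormal derivative of the solution $u$ for $\gamma_\PP$ with trace $f$. The Dirichlet principle states that
\begin{equation}\label{dirichlet}
\langle\Lambda_\PP f,f\rangle=\int_\om\gamma_\PP|\nabla u|^2\le\int_\om\gamma_\PP|\nabla v|^2
\end{equation}
for every $v\in H^1(\om)$ with trace $f$. We write $\|\cdot\|_*$ for the operator norm, $d_H$ for the Hausdorff distance, and $tB$ for the open disc with the same centre as the disc $B$ and $t$ times its radius.

The following statement combines Theorems 2.1 and 2.2 of \cite{BFV}.

\begin{teo}\label{main}
There is a constant $C$, depending only on the a priori data, such that for every medium satisfying \eqref{medium} and all $\PP,\QQ\in\inspol$,
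\begin{equation}\label{stab}
d_H(\der\PP,\der\QQ)+\|\gamma_\PP-\gamma_\QQ\|_{L^1(\om)}\le C\|\Lambda_\PP-\Lambda_\QQ\|_*.
\end{equation}
\end{teo}

\begin{rem}
The dependence on the size of the conductivities, which we record through $\lambda$, is implicit in \cite{BFV}. It cannot be avoided. If $m=k=1$ and $\gamma_1\to0$, then \eqref{dirichlet} with $v$ supported near $\der\om$ shows that $\|\Lambda_\PP\|_*\to0$ for every $\PP\in\inspol$.
\end{rem}

\section{Uniqueness and compactness}

We need one special case of Runge approximation. Its proof is the duality argument of Lax and Malgrange \cite{L,M}.

\begin{lm}\label{runge}
Let $\gamma=\gamma_\PP$ for a polygon $\PP\subset\om$. Let $B\Subset\om$ be an open disc and $\tau$ a unit vector such that $\gamma$ is constant on every chord of $B$ parallel to $\tau$. Let $\sigma$ be a path joining $\der B$ to $\der\om$, and let $K\subset\om\setminus(\der B\cup\sigma)$ be compact. Then $\chi_B\tau$ is a limit in $L^2(K;\RR^2)$ of gradients of solutions for $\gamma$.
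\end{lm}

\begin{proof}
The closed set $Z=(\RR^2\setminus\om)\cup\sigma\cup\der B$ is connected. After enlarging $K$ to $\{x:\dist(x,Z)\ge s\}$ with $s>0$ small, we may therefore assume that $\RR^2\setminus K$ is connected.

Let $F\in L^2(K;\RR^2)$ be orthogonal to the gradients of all solutions. We must show that it is orthogonal to $\chi_B\tau$. Let $w\in H^1_0(\om)$ solve
\begin{equation}\label{dual}
\int_\om\gamma\nabla w\cdot\nabla\psi=\int_KF\cdot\nabla\psi\qquad\text{for all }\psi\in H^1_0(\om).
\end{equation}
Both sides vanish when $\psi$ is a solution for $\gamma$, so \eqref{dual} holds for all $\psi\in H^1(\om)$. If we extend $w$ by $0$ and $\gamma$ by $1$ outside $\om$, it follows that $\dive(\gamma\nabla w)=0$ in $\RR^2\setminus K$.

We claim that $w=0$ in $\RR^2\setminus K$. All but finitely many points of this set are centres of discs, contained in it, in which $\gamma$ is constant on either side of a diameter. Suppose that $w$ vanishes on a nonempty open subset of such a disc. Being harmonic in each half, it vanishes in one of the halves. The value of $\gamma$ in that half is then irrelevant to the equation, so $w$ is harmonic in the whole disc and vanishes there. The claim follows, because $w=0$ outside $\om$ and the removal of finitely many points does not disconnect $\RR^2\setminus K$.

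Now take in \eqref{dual} a smooth $\psi$ that equals $(\tau\cdot x)\chi_B$ near $K$. We obtain
\[
\int_KF\cdot\chi_B\tau=\int_B\gamma\,\der_\tau w=0,
\]
since $w$ vanishes near $\der B$ and $\gamma$ is constant on the chords parallel to $\tau$.
\end{proof}

Uniqueness follows by a classical argument; compare \cite{KV,I,HU}.

\begin{prop}\label{unique}
Fix a medium satisfying \eqref{medium}, and let $\PP,\QQ\subset\om$ be closed simple polygons satisfying \eqref{geom}. If $\langle\Lambda_\PP f,f\rangle=\langle\Lambda_\QQ f,f\rangle$ for all $f$, then $\PP=\QQ$.
\end{prop}

\begin{proof}
Suppose, say, that $\PP\not\subset\QQ$. The open set $\RR^2\setminus\QQ$ is connected, so it contains a path from $\der\om$ to an interior point of $\PP$. We choose the path to avoid the vertices of $\PP$ and the finitely many points where $\der\PP$ meets an interface. Let $z$ be its first point in $\PP$. Take a disc $B$ centred at $z$ such that $\overline{2B}$ lies in one layer $\om_i$, misses $\QQ$, and meets only one side of $\PP$. Let $\tau$ be the direction of that side, and let $\sigma$ be the path up to its first point on $\der B$. Then Lemma \ref{runge} applies to both $\gamma_\PP$ and $\gamma_\QQ$, with
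\[
K=\overline{\tfrac12B}\cup\big((\PP\cup\QQ)\setminus2B\big).
\]

Name these two conductivities $\gamma^+$ and $\gamma^-$ so that $\gamma^+-\gamma^-=|k-\gamma_i|\chi_\PP$ in $2B$. Then $\gamma^+\ge\gamma^-$ in $\om\setminus K$. By the hypothesis and \eqref{dirichlet}, every solution $u$ for $\gamma^+$ satisfies
\[
0\ge\int_\om(\gamma^+-\gamma^-)|\nabla u|^2\ge\int_K(\gamma^+-\gamma^-)|\nabla u|^2.
\]
Letting $\nabla u\to\chi_B\tau$ in $L^2(K;\RR^2)$ gives $0\ge|k-\gamma_i|\,|\PP\cap\frac12B|$, which is false.
\end{proof}

\emph{From now on we suppose that Theorem \ref{main} fails.} Then, for some fixed a priori data, there are media $(\omega_i^n,\gamma_i^n,k^n)$ and polygons $\PP_n,\QQ_n$, admissible for the $n$th medium, such that
\begin{equation}\label{absurd}
n\|\Lambda_{\PP_n}-\Lambda_{\QQ_n}\|_*<D_n:=d_H(\der\PP_n,\der\QQ_n)+\|\gamma_{\PP_n}-\gamma_{\QQ_n}\|_{L^1(\om)}.
\end{equation}
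The conductivities $\gamma_{\PP_n}$ and $\gamma_{\QQ_n}$ are always formed with the $n$th medium.

\begin{prop}\label{limit}
Along a subsequence the following hold.
\begin{enumerate}
\item[(i)] The media converge to a medium $(\omega_i,\gamma_i,k)$ satisfying \eqref{medium}.
\item[(ii)] Both $\PP_n$ and $\QQ_n$ have $N$ vertices. These can be numbered counterclockwise as $P_j^n$ and $Q_j^n$ so that $P_j^n\to P_j$ and $Q_j^n\to P_j$, where $P_1,\dots,P_N$ are the vertices of a simple polygon $\PP$ satisfying \eqref{geom}.
\item[(iii)] We have $\gamma_{\PP_n}\to\gamma_\PP$ almost everywhere. If $u_n$ and $u$ are the solutions for $\gamma_{\PP_n}$ and $\gamma_\PP$ with a fixed trace $f$, then $\nabla u_n\to\nabla u$ in $L^2$. The same is true with $\QQ_n$ in place of $\PP_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Pass to a subsequence along which the media converge, the numbers of vertices of $\PP_n$ and of $\QQ_n$ are constant, and the vertices, listed counterclockwise, converge.

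Nonadjacent sides stay apart, as is also noted in \cite{D}. Indeed, let $x,y$ lie on two such sides, with $|x-y|<\min\{r_0,K_0r_0\}$. By the Lipschitz condition they are joined by a boundary arc of length at most $(1+K_0^2)^{1/2}|x-y|$. This arc contains a whole side, so $|x-y|\ge d_0(1+K_0^2)^{-1/2}$. The bounds on lengths and angles prevent sides from collapsing and adjacent sides from overlapping. The limit points are thus the vertices of simple polygons $\PP$ and $\QQ$ satisfying \eqref{geom}. By continuity of the winding number, $\chi_{\PP_n}\to\chi_\PP$ off $\der\PP$, so $\gamma_{\PP_n}\to\gamma_\PP$ almost everywhere.

Testing the equations for $u_n$ and $u$ with $u_n-u$ and using dominated convergence, we find
\[
\lambda^{-1}\|\nabla(u_n-u)\|_{L^2(\om)}\le\|(\gamma_{\PP_n}-\gamma_\PP)\nabla u\|_{L^2(\om)}\to0.
\]
In particular $\langle\Lambda_{\PP_n}f,f\rangle\to\langle\Lambda_\PP f,f\rangle$. The same holds for $\QQ_n$ and $\QQ$. As $D_n$ is bounded, \eqref{absurd} and Proposition \ref{unique} give $\PP=\QQ$. No angle equals $\pi$, so the two lists of limit vertices agree after a cyclic shift.
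\end{proof}

\section{The partial movement from $\PP_n$ to $\QQ_n$}

Let $e_1,\dots,e_N$ be the closed sides of $\PP$. For $j\le N$, let $p_j^n$ be the affine function that vanishes on the $j$th side of $\PP_n$ and whose gradient is the outer unit normal to that side. Define $q_j^n$ in the same way from $\QQ_n$. We add the interfaces to the list by setting
\[
e_{N+i}=\Sigma_i,\qquad p_{N+i}^n(x)=q_{N+i}^n(x)=x_2-\omega_i^n\qquad(1\le i<m).
\]
For every $j$, the functions $p_j^n$ and $q_j^n$ have a common limit $\ell_j$, so
\[
\delta_n:=\max_j\|p_j^n-q_j^n\|_{L^\infty(\om)}\to0.
\]

For $a\in\overline\om$ let $J(a)=\{j:a\in e_j\}$. By \eqref{geom}, this set has at most two elements, and the vectors $\nabla\ell_j$, $j\in J(a)$, are linearly independent. Fix an open disc $V_a$ centred at $a$ whose closure meets no $e_j$ with $j\notin J(a)$. For large $n$, it also misses the corresponding sides of $\PP_n$ and $\QQ_n$ and the corresponding interfaces of the $n$th medium. Hence, inside $V_a$, the polygon $\PP_n$ coincides with
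\begin{itemize}
\item $\PP$, if $a\notin\der\PP$;
\item the half plane $\{p_j^n\le0\}$, if $e_j$ is the only side containing $a$;
\item the intersection or the union of $\{p_j^n\le0\}$ and $\{p_l^n\le0\}$, if the sides $e_j,e_l$ meet at $a$ in an angle smaller or larger than $\pi$, respectively.
\end{itemize}
The same description holds for $\QQ_n$, with $q$ in place of $p$. In particular, for large $n$ and $x,y\in V_a\cap\om$,
\begin{equation}\label{local}
q_j^n(y)=p_j^n(x)\ \text{ for all }j\in J(a)\quad\Longrightarrow\quad\gamma_{\QQ_n}(y)=\gamma_{\PP_n}(x).
\end{equation}

\begin{lm}\label{size}
We have $D_n=O(\delta_n)$. In particular $\delta_n>0$ for large $n$.
\end{lm}

\begin{proof}
Two of the functions $p_l^n$ vanish at $P_j^n$ and have modulus at most $\delta_n$ at $Q_j^n$. Their gradients tend to independent vectors, so $|P_j^n-Q_j^n|=O(\delta_n)$. This bounds the Hausdorff distance. Next, cover $\overline\om$ by finitely many discs $V_a$. By the description above, if $x\in\PP_n\triangle\QQ_n$, then $p_j^n(x)q_j^n(x)\le0$ for some $j\le N$, and so $|p_j^n(x)|\le\delta_n$. Thus $\PP_n\triangle\QQ_n$ lies in $N$ strips of width $2\delta_n$, which bounds the $L^1$ norm.
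\end{proof}

Along a further subsequence, the affine functions
\[
h_j^n=(p_j^n-q_j^n)/\delta_n
\]
converge to affine functions $h_j$, not all zero. Renumber the sides so that $h_1\not\equiv0$. Since $\nabla p_1^n$ and $\nabla q_1^n$ are unit vectors, $\nabla h_1^n\cdot(\nabla p_1^n+\nabla q_1^n)=0$, whence $\nabla h_1\cdot\nabla\ell_1=0$. So $h_1$ is not a multiple of $\ell_1$, and it has at most one zero on $e_1$.

We can therefore choose a disc $B$, centred at a point $z\in e_1$, such that $\overline{2B}$ lies in one layer $\om_i$, meets no other side of $\PP$, and contains no zero of $h_1$. Exchanging $\PP_n$ and $\QQ_n$ reverses the sign of $h_1$, so we may assume that
\begin{equation}\label{sign}
(\gamma_i-k)h_1>0\quad\text{on }\overline{2B}.
\end{equation}
Join $\der B$ to $\der\om$ by a path $\sigma$ in $\RR^2\setminus\PP$, and fix a function $\zeta$ with $0\le\zeta\le1$ such that
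\begin{equation}\label{cutoff}
\zeta\in C_c^\infty\big(\om\setminus(\der B\cup\sigma)\big),\qquad\zeta=1\ \text{ near }\{z\}\cup(\PP\setminus2B).
\end{equation}
The gaps mentioned in the Introduction lie around the two points of $e_1\cap\der B$, where $\zeta$ vanishes.

\begin{prop}\label{move}
There are smooth vector fields $\UU_n$, converging in $C^1(\overline\om)$ to a field $\UU$ with $\nabla\ell_1\cdot\UU=h_1$ on $e_1$, such that for large $n$ the map
\[
\Phi_n(x)=x+\delta_n\zeta(x)\,\UU_n(x)
\]
is a diffeomorphism of $\om$, equals the identity near $\der\om$, and satisfies
\begin{equation}\label{order}
\gamma_{\QQ_n}\circ\Phi_n\le\gamma_{\PP_n}\quad\text{in }\om.
\end{equation}
\end{prop}

\begin{proof}
For $a\in\overline\om$ and large $n$, let $\UU_{a,n}(x)$ be the solution of least norm of the linear system
\[
\nabla q_j^n\cdot\UU_{a,n}(x)=h_j^n(x),\qquad j\in J(a).
\]
(It is zero if $J(a)$ is empty.) The rows of the system tend to independent vectors, so $\UU_{a,n}$ is an affine function of $x$ whose coefficients converge. Take a smooth partition of unity $\{\theta_a\}$ on $\overline\om$ subordinate to finitely many of the discs $V_a$, and put $\UU_n=\sum_a\theta_a\UU_{a,n}$. These fields converge in $C^1(\overline\om)$. In a fixed neighbourhood of $e_j$ only the terms with $j\in J(a)$ contribute, so $\nabla q_j^n\cdot\UU_n=h_j^n$ there. This gives the assertion about $\UU$, and also
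\begin{equation}\label{interp}
q_j^n\circ\Phi_n=p_j^n-(1-\zeta)\,\delta_nh_j^n\quad\text{near }e_j.
\end{equation}
For large $n$, the field $\delta_n\zeta\UU_n$ is a contraction of $\RR^2$ with compact support in $\om$. Hence $\Phi_n$ is a diffeomorphism of $\om$ that equals the identity near $\der\om$.

By compactness, it suffices to prove \eqref{order} for large $n$ in a fixed neighbourhood of each $a\in\overline\om$. Since $\Phi_n$ tends uniformly to the identity, we may assume that both $x$ and $\Phi_n(x)$ lie in $V_a$.

Suppose first that $a\notin e_1\cap2B$, and let $j\in J(a)$. Either $e_j$ is an interface and $h_j^n=0$, or $a\in\PP\setminus2B$ and $\zeta=1$ near $a$. In both cases \eqref{interp} reads $q_j^n\circ\Phi_n=p_j^n$ near $a$. By \eqref{local}, equality holds in \eqref{order}.

Suppose now that $a\in e_1\cap2B$. In $V_a\cap\om$ we have $\gamma_{\PP_n}=g_n\circ p_1^n$ and $\gamma_{\QQ_n}=g_n\circ q_1^n$, where $g_n(t)=k^n$ for $t\le0$ and $g_n(t)=\gamma_i^n$ for $t>0$. By \eqref{sign}, for large $n$, either $g_n$ is nondecreasing and $h_1^n>0$ in $2B$, or $g_n$ is nonincreasing and $h_1^n<0$ in $2B$. In both cases \eqref{interp} gives $g_n\circ q_1^n\circ\Phi_n\le g_n\circ p_1^n$ near $a$, which is \eqref{order}.
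\end{proof}

\section{Energy estimates for the Dirichlet to Neumann map}

\subsection{Bound from below for the difference of the energies}
Put
\[
X=\zeta\,\UU,\qquad M=DX+DX^T-(\dive X)I.
\]
The matrix $M$ is the one that appears in the distributed shape derivative of \cite{BMPS,BFV}. We need only the following inequality.

\begin{prop}\label{energy}
Every solution $u$ for $\gamma_\PP$ satisfies
\begin{equation}\label{negative}
\int_\om\gamma_\PP M\nabla u\cdot\nabla u\le0.
\end{equation}
\end{prop}

\begin{proof}
Let $f$ be the trace of $u$, and let $u_n$ be the solution for $\gamma_{\PP_n}$ with trace $f$. The function $u_n\circ\Phi_n^{-1}$ also has trace $f$, and the matrix
\[
A_n=(\det D\Phi_n)(D\Phi_n)^{-1}(D\Phi_n)^{-T}
\]
is positive definite. By \eqref{dirichlet}, a change of variables and \eqref{order},
\begin{align*}
\langle\Lambda_{\QQ_n}f,f\rangle&\le\int_\om\gamma_{\QQ_n}|\nabla(u_n\circ\Phi_n^{-1})|^2\\
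&=\int_\om(\gamma_{\QQ_n}\circ\Phi_n)A_n\nabla u_n\cdot\nabla u_n\le\int_\om\gamma_{\PP_n}A_n\nabla u_n\cdot\nabla u_n.
\end{align*}
Consequently
\[
\frac{\langle(\Lambda_{\PP_n}-\Lambda_{\QQ_n})f,f\rangle}{\delta_n}\ge\int_\om\gamma_{\PP_n}\frac{I-A_n}{\delta_n}\nabla u_n\cdot\nabla u_n.
\]
The left side tends to zero by \eqref{absurd} and Lemma \ref{size}. Since $D\Phi_n=I+\delta_nDX+o(\delta_n)$ uniformly, we have $(I-A_n)/\delta_n\to M$ uniformly. By Proposition \ref{limit}(iii), the right side tends to the integral in \eqref{negative}.
\end{proof}

\subsection{Lipschitz stability estimate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau$ be a unit vector along $e_1$, and let $\nu=\nabla\ell_1$ be the outer normal. The matrix $M$ is bounded and vanishes outside $K=\supp\zeta$. By \eqref{cutoff} and Lemma \ref{runge}, we may let $\nabla u\to\chi_B\tau$ in $L^2(K;\RR^2)$ in \eqref{negative}. This gives
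\[
0\ge\int_B\gamma_\PP M\tau\cdot\tau=\int_B\gamma_\PP\big(\der_\tau(X\cdot\tau)-\der_\nu(X\cdot\nu)\big).
\]
The field $X$ vanishes near $\der B$. In $B$, the conductivity $\gamma_\PP$ equals $k$ where $\ell_1<0$ and $\gamma_i$ where $\ell_1>0$. Integrating by parts in the two half discs, we obtain
\[
0\ge(\gamma_i-k)\int_{e_1\cap B}X\cdot\nu\,ds=\int_{e_1\cap B}\zeta\,(\gamma_i-k)h_1\,ds.
\]
The last integral is positive by \eqref{sign}, because $\zeta\ge0$ and $\zeta(z)=1$. This contradiction shows that no sequence satisfying \eqref{absurd} exists. The media were allowed to vary along the sequence, so the constant in \eqref{stab} depends only on the a priori data.
\end{proof}

\begin{rem}
As in \cite{Har}, the proof also gives stability from finitely many measurements. Let $f_1,f_2,\dots$ span a dense subspace of $H^{1/2}(\der\om)$. Then there is an integer $n$, depending only on this sequence and on the a priori data, such that the left side of \eqref{stab} is at most
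\[
n\max_{j,l\le n}|\langle(\Lambda_\PP-\Lambda_\QQ)f_j,f_l\rangle|.
\]
Otherwise we would obtain sequences with $\langle(\Lambda_{\PP_n}-\Lambda_{\QQ_n})f,f\rangle=o(D_n)$ and $D_n>0$ for every $f$ in the span. This can replace \eqref{absurd} above, since both the equality $\langle\Lambda_\PP f,f\rangle=\langle\Lambda_\QQ f,f\rangle$ and the inequality \eqref{negative} extend by continuity from a dense set of traces.
\end{rem}

\end{document}
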